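\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On smooth CR 3-manifolds and self-dual Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth strictly pseudoconvex CR 3-manifold is locally the
conformal infinity of a self-dual Einstein metric of signature $(2,2)$ if
and only if it is locally embeddable. In that case it is the conformal
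infinity of a Riemannian one if and only if it is real analytic. The proof
uses stationary discs to complete the twistor space around its singular
rational curves.
\end{abstract}
\maketitle

\section*{Introduction}

A theorem of LeBrun \cite{LeB82} attaches to every real analytic conformal
3-manifold a germ of self-dual Einstein metric having it as conformal
infinity. Biquard \cite{Biq07} proved the analogue for real analytic
strictly pseudoconvex CR 3-manifolds. He also observed that the metric
continues through the boundary to a second one, of signature $(2,2)$. This
article asks what becomes of these two statements when the CR structure is
only smooth.

Let $X^3$ be a smooth strictly pseudoconvex CR manifold and $\eta$ a
contact form with positive Levi form. Choose locally a complex 1-form
$\theta$, vanishing on $T^{0,1}$, with $d\eta=i\theta\wedge\bar\theta$, and
let $(T,Z,\bar Z)$ be the frame dual to $(\eta,\theta,\bar\theta)$. The
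model at infinity is
\begin{equation}\label{eq:g0}
 g_0=\frac{dx^2+\eta^2}{x^2}+\frac{2\theta\bar\theta}{x}.
\end{equation}
It is Riemannian for $x>0$ and of signature $(2,2)$ for $x<0$. When $X$ is
the Heisenberg group, $\{x>0\}$ is the complex hyperbolic plane.

Put $\rho=\sqrt{2|x|}$. On either side of $X$, call a tensor \emph{regular}
if its components in the coframe
$(d\rho/\rho,\eta/\rho^2,\theta/\rho,\bar\theta/\rho)$ are smooth functions
of $(y,\rho)\in X\times[0,\rho_0)$. Call it $O(\rho)$ if they also vanish
at $\rho=0$. A \emph{positive filling} of $X$ is a self-dual Einstein metric
$g$ on a collar $\{0<x<x_0\}$ such that $g-g_0=O(\rho)$. A \emph{neutral
filling} is defined in the same way on $\{-x_0<x<0\}$. For $x>0$ this is the
notion of asymptotically complex hyperbolic metric used in
\cite{EMM91,Mat14,Mar19}. It does not depend on $\eta$, as one sees by
replacing $(\eta,x)$ with $(f\eta,fx)$.

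Marugame \cite{Mar19} showed that every smooth $X$ has a unique
\emph{formal} positive filling, and that the series converges when $X$ is
analytic; see also \cite{Mar26}. So there is no obstruction at any finite
order. The germ of a positive filling is unique, by the unique continuation
theorem of Biquard and Herzlich \cite{BH14}. The question is existence.

Say that $X$ is \emph{embeddable at} $p$ if a neighbourhood of $p$ is CR
diffeomorphic to a smooth hypersurface of $\C^2$. This can fail
\cite{Nir74}. Say that $X$ is \emph{analytic at} $p$ if the hypersurface
can be chosen real analytic. Our first result is that, for hypersurfaces,
the sufficient condition of \cite{Biq07} is also necessary.

\begin{theo}\label{th:1}
Let $X$ be a smooth strictly pseudoconvex CR 3-manifold, embeddable at $p$.
Then $X$ has a positive filling near $p$ if and only if it is analytic at
$p$.
\end{theo}

For example, the tube $\Im w=f(\Im z)$, with $f''>0$, has a positive filling
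exactly where $f$ is analytic (Remark \ref{rem:tube}). So the existence
theorem of \cite{Biq07} extends to no larger regularity class, even a
quasi-analytic one.

On the other side of $X$ analyticity can be dropped, and we find the exact
condition that replaces it.

\begin{theo}\label{th:2}
A smooth strictly pseudoconvex CR 3-manifold $X$ has a neutral filling near
$p$ if and only if it is embeddable at $p$. The germ of the filling is
unique up to a diffeomorphism fixing the boundary. If $X$ is embeddable at
every point, these germs glue to a neutral filling along the whole of $X$.
\end{theo}

Together the two theorems give a converse to the results of \cite{Biq07},
with no embeddability assumption.

\begin{coro}
A smooth strictly pseudoconvex CR 3-manifold has both a positive and a
neutral filling near $p$ if and only if it is analytic at $p$.
\end{coro}

The closest earlier result is in conformal geometry. LeBrun \cite{LeB84}
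proved that the twistor CR manifold of a conformal 3-manifold is embeddable
only in the analytic case. Marugame \cite[Theorem 6.5]{Mar23} deduced that a
two-sided conformal infinity of a half-flat Einstein metric is analytic.
There both sides are Riemannian and the twistor space is smooth along the
boundary. Here the signature changes and the twistor lines become singular.
Theorem \ref{th:1} is also a local counterpart of the theorem of
\cite{Biq05}. That theorem says that, near the standard sphere, the
boundaries of complex domains and the boundaries of complete self-dual
Einstein metrics have only the standard structure in common.

One case remains open: we do not characterise the \emph{non-embeddable}
structures which have a positive filling. The results of \cite{Biq05} make
it likely that smooth non-analytic examples exist, but we do not prove
this. By Theorem \ref{th:1}, such an example fails to be embeddable at every
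point where it fails to be analytic.

The plan is as follows. Section \ref{sec:eq} writes the equation in a form
which is smooth across $x=0$. Section \ref{sec:tw} builds the twistor space
from the degenerating conics of \cite{Biq07}, without complexifying $X$, and
shows that a neutral filling forces embeddability. In section
\ref{sec:discs} the neutral filling is constructed on the space of small
stationary discs of Lempert \cite{Lem81}; the use of holomorphic discs in
signature $(2,2)$ is an idea of LeBrun and Mason \cite{LM07}. Uniqueness is
proved in section \ref{sec:uniq}. Given both fillings, we close up the
twistor space around the double points of the conics in section
\ref{sec:node}. The deformations of a rational curve then give an analytic
embedding of $X$ in section \ref{sec:curves}.

Except for the gluing in Theorem \ref{th:2}, everything is local near $p$,
and we shrink $X$ without comment.

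\section{The self-dual Einstein equation}\label{sec:eq}

We use the description of self-dual Einstein metrics by connections; see
\cite{AHS78,FKP14}. The algebra is the same in both signatures. Let $\eps$
be the sign of $x$ and write $g=(e^0)^2+(e^1)^2+\eps\,e\bar e$, with
$e^0,e^1$ real and $e$ complex. The bundle $\Lambda^-$ is spanned by
$\Sigma_1$, $\Re\Sigma_+$ and $\Im\Sigma_+$, where
\[
 \Sigma_1=e^0\wedge e^1+\tfrac{i\eps}{2}e\wedge\bar e,\qquad
 \Sigma_+=(e^0+ie^1)\wedge e .
\]
Its Levi-Civita connection is the unique pair of 1-forms, $A_1$ real and
$A_+$ complex, such that
\begin{equation}\label{eq:LC}
\begin{split}
 d\Sigma_1+\tfrac{i\eps}{2}(A_+\wedge\bar\Sigma_+-\bar A_+\wedge\Sigma_+)&=0,\\
 d\Sigma_++iA_1\wedge\Sigma_+-iA_+\wedge\Sigma_1&=0 .
\end{split}
\end{equation}
The curvature is
\[
 F_1=dA_1+\tfrac{i\eps}{2}A_+\wedge\bar A_+,\qquad F_+=dA_++iA_1\wedge A_+ .
\]
The metric is self-dual Einstein if and only if $F$ is a constant multiple
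of $\Sigma$.

For $g_0$ take $e^0=dx/x$, $e^1=\eta/x$ and $e=2\theta/\rho$; this fixes
the orientation. Then
\[
 de^0=0,\quad de^1=-e^0\wedge e^1+\tfrac{i\eps}2e\wedge\bar e,\quad
 de=-\tfrac12e^0\wedge e+O(\rho).
\]
The differential of a regular function is $O(\rho)$. So any regular coframe
which agrees with this one at $\rho=0$ satisfies the same equations modulo
$O(\rho)$, and its connection forms are regular. One finds
\begin{equation}\label{eq:Amodel}
 A_1=-\frac{\eta}{2x}+O(\rho),\qquad A_+=-\frac{2\theta}{\rho}+O(\rho),
\end{equation}
and $F=\frac12\Sigma+O(\rho)$. Thus the equation of a filling is
$F=\frac12\Sigma$.

Below, a dot denotes $\partial_x$, and $d_X$ is the differential along $X$.
The last assertion of the next lemma is, for $x>0$, a form of Marugame's
uniqueness theorem.

\begin{lemm}\label{lem:nf}
Let $g$ be a positive or neutral filling. After a change of collar fixing
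$X$, and in a suitable coframe,
\begin{equation}\label{eq:nf}
 A_1=-\frac a{2x},\qquad A_+=-\frac{2\beta}\rho,\qquad
 g=\frac{dx^2+u^2}{x^2}+\frac{2v\bar v}{x}.
\end{equation}
Here $a(x)$ and $\beta(x)$ are a real and a complex 1-form on $X$, smooth in
$x$ up to $x=0$, with $a(0)=\eta$ and $\beta(0)=\theta$, and
\[
 u=a-x\dot a,\qquad v=\beta-2x\dot\beta .
\]
They satisfy
\begin{equation}\label{eq:ev}
 d_Xa=i(2\beta\wedge\bar\beta-v\wedge\bar v),\qquad
 2x\,d_X\beta=i(a\wedge\beta-u\wedge v).
\end{equation}
The Taylor series of $(a,\beta)$ at $x=0$ depends only on $(\eta,\theta)$,
and is the same for both signs of $x$.
\end{lemm}

\begin{proof}
We first pass to geodesic coordinates, as in \cite{Mat14}; the signature
plays no role. After division by $\rho$, the equation
$|d\log(e^fx)|_g^2=1$ is a smooth noncharacteristic first order equation
for $f$. Solve it with $f|_X=0$, replace $x$ by $e^fx$, and use the gradient
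lines of $x$ to define the collar. These lines are tangent to a field
$\partial_\rho+O(\rho)Z+O(\rho)\bar Z+O(\rho^2)T$, so the condition
$g-g_0=O(\rho)$ is preserved.

Now $e^0=dx/x$ is parallel along the lines. Complete it to a regular
orthonormal coframe which agrees with the model at $\rho=0$. The connection
forms evaluated on $\rho\partial_\rho$ vanish at $\rho=0$, as they do in the
model. Parallel transport from $\rho=0$ is therefore a nonsingular ordinary
differential equation, and we may take the whole coframe parallel along the
lines. Then $A$ has no $dx$ component.

Define $a$ and $\beta$ by \eqref{eq:nf}. By \eqref{eq:Amodel} they are
smooth in $\rho$, with $a(0)=\eta$ and $\beta(0)\equiv\theta$ modulo $\eta$.
The $dx$ components of $F=\frac12\Sigma$ give $e^1=u/x$ and $e=2v/\rho$.
The other components give \eqref{eq:ev}. At $\rho=0$ the first equation
reads $d\eta=i\beta\wedge\bar\beta$, so $\beta(0)=\theta$.

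Suppose that two formal solutions in powers of $\rho$ first differ by
$(a',\beta')|x|^k$, with $k>0$. Then \eqref{eq:ev} gives
\[
 d_Xa'=i(1+2k)(\beta'\wedge\bar\theta+\theta\wedge\bar\beta'),\qquad
 a'\wedge\theta+2\eta\wedge\beta'=0 .
\]
The second equation forces $a'=f\eta$ and $\beta'=-\frac f2\theta+h\eta$,
with $f$ real. The $\theta\wedge\bar\theta$ component of the first is then
$f=-(1+2k)f$. So $f=0$, and then $h=0$. The formal solution is therefore
unique.

The equations are invariant under $\rho\mapsto-\rho$. Hence the series is
even in $\rho$, and $(a,\beta)$ is smooth in $x$. The same computation shows
that \eqref{eq:ev} has at most one solution in powers of $x$ with the given
initial values.
\end{proof}

\section{The twistors}\label{sec:tw}

Let $(a,\beta)$ be a smooth solution of \eqref{eq:ev} with initial values
$(\eta,\theta)$. It is defined for $x$ in a small interval $I$ containing
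$0$, possibly as an endpoint. Put
\[
 \cQ=\{(y,b,c)\in X\times\C^2:\ x:=-bc/2\in I\},\qquad
 R=\{c=\bar b\}\cap\cQ .
\]
The fibres of $\cQ\to X\times I$ are conics, with a double point $b=c=0$
when $x=0$. The set $R$ is fixed by the involution
$\tau(y,b,c)=(y,\bar c,\bar b)$. It consists of the double points and of a
circle in each conic with $x<0$. Consider the forms
\begin{align*}
 \alpha&=a+b\beta+c\bar\beta+\tfrac i2(c\,db-b\,dc),\\
 \varphi&=db-i\bar\beta+\tfrac i2b\dot a+ib^2\dot\beta,\\
 \psi&=dc+i\beta-\tfrac i2c\dot a-ic^2\dot{\bar\beta},
\end{align*}
and let $\cE$ be their span.

\begin{lemm}\label{lem:tw}
We have
\begin{equation}\label{eq:dalpha}
 d\alpha=i\psi\wedge\varphi+i\alpha\wedge(b\dot\beta-c\dot{\bar\beta}).
\end{equation}
On $\cQ\setminus R$, the bundle $\cE$ is the bundle of $(1,0)$-forms of an
integrable complex structure. The conics are holomorphic, and $\tau$ is
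antiholomorphic. The structure extends across $b=\infty$.
\end{lemm}

\begin{proof}
Expand the difference of the two sides of \eqref{eq:dalpha}, using
$dx=-\frac12(b\,dc+c\,db)$. The terms containing $db$ or $dc$ cancel, and so
do the terms $b^2\beta\wedge\dot\beta$ and
$c^2\bar\beta\wedge\dot{\bar\beta}$. There remains
\[
 d_Xa-i(2\beta\wedge\bar\beta-v\wedge\bar v)+bB+c\bar B,\qquad
 B=d_X\beta-\tfrac i{2x}(a\wedge\beta-u\wedge v),
\]
which vanishes by \eqref{eq:ev}. So
$\Omega=\alpha\wedge\psi\wedge\varphi=-i\alpha\wedge d\alpha$ satisfies
$d\Omega=-2i(b\dot\beta-c\dot{\bar\beta})\wedge\Omega$. This is the
integrability condition for $\cE$.

Where $b\ne0$ we use the coordinates $(y,x,b)$. There $\cE$ is spanned by
$\varphi$ and the two forms
\begin{align*}
 \alpha'&=\alpha-\tfrac i2(c\varphi-b\psi)=u+\tfrac12(bv+c\bar v),\\
 \xi&=-\tfrac12(c\varphi+b\psi)=dx-\tfrac i2(bv-c\bar v).
\end{align*}
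The forms $\alpha'-\bar\alpha'$ and $\xi-\bar\xi$ span the same space as
$(b-\bar c)v$ and its conjugate. Hence $\cE\oplus\bar\cE$ is the whole
complexified cotangent space when $b\neq\bar c$. The case $c\ne0$ follows
from $\tau^*\alpha=\bar\alpha$ and $\tau^*\varphi=\bar\psi$, which also show
that $\tau$ is antiholomorphic. On a conic all the forms of $\cE$ are
multiples of $db$ or of $dc$.

Finally put $b'=1/b$, so that $c=-2xb'$. The forms $b'^2\varphi$,
$\xi+i\alpha'$ and $2b'\alpha'$ are smooth at $b'=0$. There they equal
$-db'+i\dot\beta$, $dx+iu$ and $v$.
\end{proof}

Let $\cN$ be $\cQ\setminus R$ together with the points $b=\infty$. The
components $\{c=0\}$ of the singular conics form a manifold
$\cT=X\times P^1$, which lies in $\cN$ except for $b=0$. From the formulas,
\begin{equation}\label{eq:ET}
 \cE|_\cT=\langle\eta,\theta,\varphi\rangle ,
\end{equation}
where $\varphi$ is replaced by $b'^2\varphi$ near $b=\infty$.

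\begin{lemm}\label{lem:emb}
If $X$ has a neutral filling near $p$, it is embeddable at $p$.
\end{lemm}

\begin{proof}
Here $I=(-x_0,0]$. Near $q=(p,x=0,b=1)$ the space $\cN$ is a manifold with
boundary $\cT$. The $(1,0)$-form $\xi+i\alpha'=dx+iu+ic\bar v$ has real part
$dx$ along $\cT$, so it equals $2\partial x$ there. Restricting to $\cT$ and
differentiating gives
\[
 2\partial\bar\partial x|_\cT=-i\,d\eta=\theta\wedge\bar\theta .
\]
By \eqref{eq:ET} the Levi form is nonnegative, so $\{x\le0\}$ is
pseudoconvex.

We apply Catlin's theorem \cite{Cat88}: an integrable almost complex
structure, smooth up to a pseudoconvex boundary, has holomorphic coordinates
near each boundary point which are smooth up to the boundary. Let
$f_1,f_2,f_3$ be such coordinates, vanishing at $q$, with
$\partial_bf_3(q)\ne0$. The equation $f_3=0$ defines a local section $s$ of
$\cT\to X$. By \eqref{eq:ET}, the forms $s^*df_1$ and $s^*df_2$ span
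$\langle\eta,\theta\rangle$. So $(f_1,f_2)\circ s$ is a CR embedding near
$p$.
\end{proof}

We also need the real part of the twistor space. Suppose that $I$ contains
negative numbers. Then $R$ is a neighbourhood of $X=\{b=0\}$ in $X\times\C$.
On it $\alpha$ is real and $\psi=\bar\varphi$. So $\cE$ defines a foliation
of $R$ by surfaces, transverse to $X$. Let
\[
 \sigma:R\longrightarrow X
\]
be the projection along the leaves, defined near $b=0$. At $b=0$ the vector
$\partial_b-i\bar Z$ is tangent to the leaves. By \eqref{eq:dalpha} the
kernel of $\alpha$ is invariant along them. Therefore
\begin{equation}\label{eq:sigma}
 \partial_b\sigma|_{b=0}=i\bar Z,\qquad \sigma^*\eta=k\alpha\quad
 \text{with }k>0 .
\end{equation}

\section{The stationary discs}\label{sec:discs}

For $x<0$, a connection $(A_1,A_+)$ acts on a bundle of projective lines
with coordinate $\zeta$, preserving the disc $|\zeta|\le1$. The horizontal
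space is the kernel of
\begin{equation}\label{eq:varpi}
 \varpi=\frac{d\zeta}{i\zeta}+A_1+\frac i2(\zeta^{-1}A_+-\zeta\bar A_+),
\end{equation}
and
\begin{equation}\label{eq:dvarpi}
 d\varpi\equiv F_1+\tfrac i2(\zeta^{-1}F_+-\zeta\bar F_+)\pmod\varpi .
\end{equation}
A change of frame of $\Lambda^-$ close to the identity acts by automorphisms
of the disc and preserves the line spanned by $\varpi$. In the gauge of
Lemma \ref{lem:nf}, the substitution $b=-i\rho/\zeta$, $c=i\rho\zeta$ gives
$\alpha=\rho^2\varpi$. The disc becomes $\{|c|\le|b|\}$, and its boundary
lies in $R$.

Now let $X$ be a hypersurface of $\C^2$. Let $\iota:X\to PT^*\C^2$ send a
point to its complex tangent line. Since the Levi form is nondegenerate,
$\iota$ is a totally real embedding \cite{Web78}.

\begin{lemm}\label{lem:discs}
The hypersurface $X$ has a neutral filling near $p$. For this filling there
is a smooth map
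\[
 \chi:\cQ\cap\{x<0,\ |c|\le|b|\}\longrightarrow PT^*\C^2
\]
which is holomorphic off $R$ and equal to $\iota\circ\sigma$ on $R$.
\end{lemm}

\begin{proof}
\emph{The discs.} We obtain small stationary discs by perturbation from the
quadric, a standard method (compare \cite{Tum01}). Give $z$ weight 1, and
give $w$ and $t=\Re w$ weight 2. Start from the affine map
$(z,w)\mapsto y+zZ_y+wT_y$ and add a multiple of $z^2$ to $w$. This gives
local biholomorphisms $G_y$, smooth in $y$, such that
\[
 G_y^{-1}(X)=\{\Im w=q_y(z,t)\},\qquad
 q_y=\tfrac12|z|^2+\text{terms of weight}\ge3 .
\]
The function $r=\Im w-\rho^{-2}q_y(\rho z,\rho^2t)$ is smooth in $(y,\rho)$
up to $\rho=0$, where it equals $\Im w-\frac12|z|^2$.

Let $\Pi$ be the projection on negative Fourier modes. We look for
holomorphic functions $z,w$ on the unit disc and a real function $\mu$ on
the circle, all of class $H^1$ on the circle, such that
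\begin{equation}\label{eq:stat}
 r(z,w)=0,\qquad \Pi(\zeta\mu\,\partial_wr)=0,\qquad
 \Pi(\zeta\mu\,\partial_zr)=0\qquad\text{on }|\zeta|=1 .
\end{equation}
We normalise by asking that $z=\zeta+O(\zeta^3)$, that $\Re w(0)=0$, and
that $\mu$ have mean 1. For $\rho=0$ a solution is
$(z,w,\mu)=(\zeta,i/2,1)$. Up to constant factors, the linearisation there
is
\[
 (z',w',\mu')\longmapsto
 \big(\Im w'-\Re(\bar\zeta z'),\ \Pi(\zeta\mu'),\ \Pi(\mu'+\zeta\bar z')\big).
\]
It is an isomorphism. Indeed, the second component determines the modes
$\mu'_n$ for $|n|\ge2$. The third then determines $\mu'_{\pm1}$ and $z'$,
and the first determines $w'$. The implicit function theorem gives solutions
depending smoothly on $(y,\rho)$.

They also depend smoothly on $s$ if we normalise instead by
$z=e^{is}\zeta+O(\zeta^3)$. By uniqueness this change only rotates $\zeta$.
Hence the solutions are smooth in $(y,\rho,\zeta)$ up to the circle.

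\emph{The connection.} By \eqref{eq:stat}, the covector
$\ell=2i\mu\,\partial r$ extends meromorphically along the disc, with at
most a simple pole at $0$. For $\rho>0$, transport the disc and $\ell$ by
$(z,w)\mapsto G_y(\rho z,\rho^2w)$. We get maps $f(y,\rho,\cdot)$ from the
disc to $\C^2$, sending the circle into $X$, and covectors along them, still
denoted by $\ell$. On the circle $\ell|_{TX}=k'\rho^{-2}\eta$, where $k'$ is
real, smooth, and equal to 1 at $\rho=0$.

The 1-form $\langle\ell,df\rangle$ in the variables $(y,\rho,\zeta)$ is real
on the circle, and its coefficients have at most a simple pole at
$\zeta=0$. In particular $i\zeta\langle\ell,\partial_\zeta f\rangle$ is
holomorphic and real on the circle, hence independent of $\zeta$. It is
smooth in $(y,\rho)$ and equals 1 at $\rho=0$. Divide $\ell$ by this
function. Then $\varpi=\langle\ell,df\rangle$ has the form
\eqref{eq:varpi}, and so defines a connection $A$ on the collar
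$x=-\rho^2/2$.

To find its asymptotics, put $\Gamma(y,z,t)=G_y(z,t+iq_y(z,t))\in X$. For
fixed $y$,
\[
 \Gamma^*\eta=dt+\tfrac i2(z\,d\bar z-\bar z\,dz)
 +\text{terms of weight}\ge3 .
\]
Along $z=t=0$ we have $\partial_z\Gamma=Z$ and
$\Gamma^*\eta(\partial_z)=0$. So for a vector field $V$ in the $y$
directions, $\partial_z(\Gamma^*\eta(V))=d\eta(Z,V)=i\bar\theta(V)$ there.
The part of $\Gamma^*\eta$ in the $y$ directions is therefore
\[
 \eta_y+i(z\bar\theta_y-\bar z\theta_y)+O(|z|^2+|t|).
\]
On the circle, $f=\Gamma(y,\rho\zeta+O(\rho^2),O(\rho^3))$, with smooth
remainders. Substituting,
\[
 \varpi=\frac{d\zeta}{i\zeta}+\frac\eta{\rho^2}
 +\frac{i\zeta\bar\theta-i\zeta^{-1}\theta}{\rho}+O(\rho).
\]
Thus $A$ is regular and satisfies \eqref{eq:Amodel}. At $\rho=0$, the forms
$2F$ agree with the forms $\Sigma$ of $g_0$.

\emph{The metric.} On the circle, $\varpi$ is a multiple of $f^*\eta$. Since
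$X$ has dimension 3, we get $\varpi\wedge d\varpi\wedge d\varpi=0$. By
\eqref{eq:dvarpi} this means
\[
 F_+\wedge F_+=0,\qquad F_+\wedge F_1=0,\qquad
 F_+\wedge\bar F_+=-2F_1\wedge F_1 .
\]
By the first relation, $F_+$ spans the $(2,0)$-forms of an almost complex
structure. By the second, $F_1$ is of type $(1,1)$. The Gram--Schmidt
process gives a regular basis $(e^0+ie^1,e)$ of $(1,0)$-forms, agreeing with
the model at $\rho=0$, such that $2F_1=\Sigma_1$. By the third relation we
can adjust the phase of $e$ so that $2F_+=\Sigma_+$. The Bianchi identity
for $A$ is then \eqref{eq:LC}. So $A$ is the Levi-Civita connection of
$\Lambda^-$ for the metric of this coframe, and $F=\frac12\Sigma$. This
metric is a neutral filling.

\emph{The map $\chi$.} Put $\chi=(f,[\ell])$, and pass to the collar and
frame of Lemma \ref{lem:nf}. Let $\alpha_0$ be a local holomorphic contact
form on $PT^*\C^2$. By construction $\chi^*\alpha_0$ is a nonzero multiple
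of $\alpha$. Hence $\chi^*(\alpha_0\wedge d\alpha_0)$ is a nonzero multiple
of $\alpha\wedge\psi\wedge\varphi$, and $\chi$ pulls the $(1,0)$-forms back
to $\cE$. So $\chi$ is holomorphic off $R$. On $R$ we have
$\chi=\iota\circ f$, and $f$ is constant along the leaves. Since $f\to y$
locally uniformly as $b\to0$, it follows that $f=\sigma$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

We use a Carleman estimate of H\"ormander's type \cite[Chapter 28]{Hor85}.
As in \cite{AIK10}, a wave equation for the curvature is coupled to
transport equations for the coframe.

Let $g$ be a neutral filling in the form \eqref{eq:nf}. Let $\Box$ be its
scalar wave operator, and put $t=-\log|x|$. Write $D$ for differentiation
along the fixed frame $(\rho\partial_\rho,\rho^2T,\rho Z,\rho\bar Z)$.
Choose a smooth function $0\le h\le1$ on $X$, with small compact support and
$h(p)=1$. Put $\Phi=t+2\log h$, and let $\|f\|_\lambda$ be the $L^2(g)$ norm
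of $e^{\lambda\Phi}f$.

\begin{lemm}\label{lem:carl}
For $s$ large there is $C$ with the following property. Let $f$ be a real
function supported in $\{\Phi\ge s\}$, all of whose derivatives $D^jf$
decrease faster than any power of $\rho$. Then, for $\lambda\ge C$,
\[
 \lambda\|Df\|_\lambda^2+\lambda^3\|f\|_\lambda^2\le C\|\Box f\|_\lambda^2,
 \qquad \lambda^2\|f\|_\lambda^2\le C\|\partial_tf\|_\lambda^2 .
\]
\end{lemm}

\begin{proof}
The second inequality is an integration by parts, since $\partial_t\Phi=1$
and $\partial_t$ has bounded divergence.

On $\{\Phi\ge s\}$ we have $\rho\le\sqrt2\,e^{-s/2}h$. So
$D^j(\Phi-t)=O(e^{-s/2})$ for each $j\ge1$. The Hessian of $t$ is
\[
 \tfrac12\mathcal L_{\partial_t}g=(e^1)^2-\tfrac12e\bar e+O(\rho).
\]
Up to errors which are small for large $s$, we therefore have
$g(d\Phi,d\Phi)=1$, $\nabla^2\Phi(d\Phi,d\Phi)=0$, and
\begin{equation}\label{eq:pos}
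 \nabla^2\Phi-\tfrac34g+d\Phi^2=\tfrac14\big((e^0)^2+(e^1)^2+e\bar e\big).
\end{equation}

Put $w=e^{\lambda\Phi}f$. Then $e^{\lambda\Phi}\Box f=Sw-S'w$, where
\[
 Sw=\Box w+\lambda^2g(d\Phi,d\Phi)w,\qquad
 S'w=2\lambda g(d\Phi,dw)+\lambda(\Box\Phi)w .
\]
Integration by parts gives
\begin{multline*}
 \|\Box f\|_\lambda^2+3\lambda\langle Sw,w\rangle=\|Sw\|^2+\|S'w\|^2
 +4\lambda\int(\nabla^2\Phi-\tfrac34g)(dw,dw)\\
 +\int\big(3\lambda^3g(d\Phi,d\Phi)+4\lambda^3\nabla^2\Phi(d\Phi,d\Phi)
 -\lambda\Box^2\Phi\big)w^2 .
\end{multline*}
Moreover
\[
 3\lambda\langle Sw,w\rangle\le\|Sw\|^2+\tfrac94\lambda^2\|w\|^2,\qquad
 4\lambda\|g(d\Phi,dw)\|^2\le\|S'w\|^2+C\lambda\|w\|^2 .
\]
With \eqref{eq:pos}, these bound $\lambda\|Dw\|^2+\lambda^3\|w\|^2$ by
$C\|\Box f\|_\lambda^2$. This is the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The criterion for existence is given by Lemmas \ref{lem:emb} and
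\ref{lem:discs}. Take two neutral fillings, both in the form of Lemma
\ref{lem:nf} with the same $(\eta,\theta)$. For each, let $E$ collect the
components, in the fixed frame, of the parallel coframe and of all its
connection forms. Let $K$ collect the components of the curvature tensor in
the parallel coframe. All of these are regular functions.

Contracted with $\partial_t$, the structure equations express $\partial_tE$
as a universal polynomial in $E$ and $K$. For an Einstein metric, the
Bianchi identity expresses the rough Laplacian of the curvature
algebraically in the curvature. So $\Box K$ is a universal expression in
$E,DE,K,DK$, and the coefficients of $\Box$ involve only $E$ and $DE$. Let
$W$ be the difference of the two values of $(E,DE)$, and $U$ that of $K$.
Then
\[
 |\partial_tW|+|\Box U|\le C\big(|W|+|U|+|DU|\big).
\]
By Lemma \ref{lem:nf}, $W$ and $U$ vanish to infinite order at $\rho=0$.

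Multiply $W$ and $U$ by a function of $\Phi$ equal to $0$ for $\Phi\le s$
and to $1$ for $\Phi\ge s+1$, and apply Lemma \ref{lem:carl}. For large
$\lambda$ the right-hand side is absorbed, except for terms supported in
$\{s\le\Phi\le s+1\}$. We obtain
\[
 \int_{\Phi\ge s+2}\big(|W|^2+|U|^2\big)\le C'e^{-2\lambda}.
\]
Letting $\lambda\to\infty$ shows that the two metrics coincide on
$\{\Phi>s+2\}$, which is a one-sided neighbourhood of $p$.

Finally, suppose that $X$ is embeddable at every point. Put all the local
fillings in the form \eqref{eq:nf} with one global $\eta$. They agree near
$X$ on the overlaps, so they define a filling on a one-sided neighbourhood
of $X$.
\end{proof}

\section{The neighbourhood of the double points}\label{sec:node}

From now on $X$ is a hypersurface of $\C^2$ which has a positive filling
near $p$. Lemma \ref{lem:discs} provides a neutral filling. By Lemma
\ref{lem:nf}, the two fit together into a smooth solution $(a,\beta)$ on an
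\emph{open} interval $I\ni0$. Thus $\cN$ is a complex manifold on both sides
of $\cT\setminus\{b=0\}$. We now extend the complex structure to a
neighbourhood of the double points.

Call a function \emph{flat} along a submanifold if it vanishes to infinite
order there. We use almost holomorphic extensions: a smooth function on
$\R^n\subset\C^n$, possibly depending on parameters, has an extension whose
$\bar\partial$ is flat along $\R^n$. The extension is unique up to a flat
function.

Identify $X$ with an open set of $\R^3\subset\C^3$, with $p=0$. The plane
$\{c=\bar b\}$ is a real form of $\C^2$. So $\sigma$ has an extension
\[
 \kappa:X\times\C^2\longrightarrow\C^3,
\]
defined near $b=c=0$ and almost holomorphic in $(b,c)$ along $R$. By
averaging we may assume that $\kappa\circ\tau=\bar\kappa$.

On $\cQ\setminus R$ we use the coordinates $y$, $\delta>0$, $m\in\R$ and
$\omega\in S^1$ given by
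\[
 b=(m+\delta)\omega,\qquad c=(m-\delta)\bar\omega,\qquad
 x=\tfrac12(\delta^2-m^2).
\]
Allowing $\delta=0$ gives a manifold with boundary $P$. The Riemannian side
is $|m|<\delta$, the hypersurface $\cT$ is $m=\delta$, and $\chi$ is defined
for $m>\delta$.

On the target, let $\tilde\C^3=\R^3\times[0,\infty)\times S^2$ be given by
polar coordinates in the imaginary part. Put $n=\eta_p(\nu)$ for
$\nu\in S^2$. This is a smooth function on $\tilde\C^3$.

\begin{lemm}\label{lem:kappa}
On $P$, the components of $d\kappa$ belong to $\cE$ modulo forms which are
flat along $\delta=0$. The map $\kappa$ lifts to a diffeomorphism from a
neighbourhood of the circle $\{y=p,\ m=\delta=0\}$ in $P$ onto a
neighbourhood of the equator $\{0\}\times\{0\}\times\{n=0\}$ in
$\tilde\C^3$. Above the point $0\in\R^3$, the function $n$ has the sign of
$m$.
\end{lemm}

\begin{proof}
On $R$ we have $d\sigma=k_0\alpha+k_1\varphi+k_2\psi$, with smooth
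coefficients. Extend the $k_j$ almost holomorphically in $(b,c)$. Extend
$a$, $\beta$, $\bar\beta$ and their $x$-derivatives almost holomorphically
to complex $x$. This defines $d\kappa-k_0\alpha-k_1\varphi-k_2\psi$ on
$X\times\C^2$. Its coefficients of $d\bar b$ and $d\bar c$ are flat along
$R$. Its other coefficients are almost holomorphic and vanish on $R$, so
they are flat too. This proves the first assertion.

At $\delta=0$ we have $\kappa=\sigma(y,m\omega)$ and
$\partial_\delta\kappa=i\nu$, where $\nu$ is the real vector
\[
 \nu=-i(\omega\partial_b-\bar\omega\partial_{\bar b})\sigma .
\]
By \eqref{eq:sigma} and the formula for $\alpha$,
\begin{equation}\label{eq:nu}
 \nu|_{m=0}=\omega\bar Z+\bar\omega Z,\qquad \eta_\sigma(\nu)=km .
\end{equation}
In particular $\nu\neq0$, and $\Im\kappa=\delta(\nu+O(\delta))$. So $\kappa$
lifts smoothly, and $|\Im\kappa|$ is a defining function for the boundary of
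$P$. Take $(\sigma,m,\omega)$ as coordinates on that boundary, and fix
$\sigma=p$. By \eqref{eq:nu}, the map $(m,\omega)\mapsto\nu/|\nu|$ sends the
circle $m=0$ diffeomorphically onto the equator, and sends $\partial_m$ to a
transverse vector pointing towards $n>0$. The lift is thus injective on the
circle and has invertible differential along it.
\end{proof}

So the twistor space fills a conical band around the equator of the
directions normal to $\R^3$. We fill the two polar caps with $PT^*\C^2$ and
its conjugate.

\begin{lemm}\label{lem:J}
There is a smooth integrable complex structure $J$ on a ball
$V\subset\C^3$ centred at $0$, with the following properties.
\begin{enumerate}
\item $J$ is standard at the points of $\R^3$, and complex conjugation is
$J$-antiholomorphic.
\item For some $n_0>0$, the map $\kappa$ is a biholomorphism from an open
set of $\cN$ onto $(V\setminus\R^3)\cap\{|n|<2n_0\}$. This open set contains
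the points $(y,b,0)$ with $b\ne0$ and $(y,b)$ close to $(p,0)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $n_0$ small, and then $V$ small. By Lemma \ref{lem:kappa}, the
inverse $\kappa^{-1}$ is defined on $(V\setminus\R^3)\cap\{|n|<4n_0\}$. On
the part where $n\ge n_0$, the function $m-\delta$ is bounded below by a
positive constant.

The derivatives of $\kappa^{-1}$ and of $n$ grow at most like negative
powers of the distance to $\R^3$, and this distance is comparable to
$\delta$. So objects which are flat along $\delta=0$ become flat along
$\R^3$, and they remain flat after multiplication by smooth functions of
$n$.

On the band $\{|n|<2n_0\}$, let $J$ be the image of the complex structure of
$\cN$. By Lemma \ref{lem:kappa}, it differs from the standard structure by a
flat tensor. Conjugation is antiholomorphic on the band, because
$\kappa\circ\tau=\bar\kappa$.

Identify a neighbourhood of $\iota(p)$ in $PT^*\C^2$ with an open set of
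$\C^3$. Let $\tilde\iota:V\to\C^3$ be an almost holomorphic extension of
$\iota$. It is a local diffeomorphism, because $\iota$ is totally real. For
$m>0$ the maps $\chi$ and $\tilde\iota\circ\kappa$ both equal
$\iota\circ\sigma$ at $\delta=0$. On each conic, both are holomorphic to
infinite order along the circle $\delta=0$. Their difference is therefore
flat along $\delta=0$.

Let $h$ be a smooth function equal to $1$ on $(-\infty,2n_0]$ and to $0$ on
$[3n_0,\infty)$. On the cap $\{n>n_0\}$ put
\[
 G=\tilde\iota+h(n)\,(\chi\circ\kappa^{-1}-\tilde\iota).
\]
Then $G-\tilde\iota$ is flat along $\R^3$. After shrinking $V$, the map $G$
is a local diffeomorphism. On the cap, let $J$ be the pull-back by $G$ of
the complex structure of $\C^3$. It again differs from the standard
structure by a flat tensor. On the overlap $\{n_0<n<2n_0\}$ we have
$G=\chi\circ\kappa^{-1}$, and $\chi$ is holomorphic. So the two definitions
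of $J$ agree.

On the cap $\{n<-n_0\}$, define $J$ by requiring conjugation to be
antiholomorphic. This agrees with the definition on the band.

We have obtained an integrable structure on $V\setminus\R^3$ whose
difference with the standard one is flat along $\R^3$. It extends smoothly
to $V$, and it is integrable there by continuity. Finally, the points
$(y,b,0)$ have $m=\delta=|b|/2$. They approach the circle of Lemma
\ref{lem:kappa} as $(y,b)\to(p,0)$, so their images lie in the band.
\end{proof}

By the Newlander--Nirenberg theorem, $(V,J)$ is a complex manifold. As the
fixed set of an antiholomorphic involution, $X\cap V$ is a real analytic
submanifold of it. It remains to show that the CR structure is analytic for
this analytic structure.

\section{The rational curves}\label{sec:curves}

By \eqref{eq:sigma}, the map $b\mapsto\kappa(p,b,0)$ embeds a small disc
$\{|b|<2r\}$ in $V$. Take a neighbourhood of this disc in $V$, and a
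neighbourhood in $\cN$ of the disc $\{y=p,\ c=0,\ r<|b|\le\infty\}$. By
Lemma \ref{lem:J}, $\kappa$ identifies them holomorphically near the common
annulus. If they are thin enough, gluing them gives a complex threefold
$\hat\cN$ which contains a neighbourhood of $p$ in $X$.

After shrinking $X$, we have a smooth map
\[
 j:\cT=X\times P^1\longrightarrow\hat\cN,
\]
given by $\kappa(y,b,0)$ for small $b$ and by the inclusion in $\cN$
elsewhere. It satisfies $j(y,0)=y$.

\begin{lemm}\label{lem:normal}
The pull-back by $j$ of the $(1,0)$-forms is the rank 3 bundle
$\langle\eta,\theta,\varphi\rangle$. The curves $C_y=j(\{y\}\times P^1)$ are
smooth rational curves with trivial normal bundle.
\end{lemm}

\begin{proof}
For $b\ne0$ the first assertion is \eqref{eq:ET}. At $b=0$ the structure $J$
is standard, and $dj=dy+i\bar Z\,db$ by \eqref{eq:sigma}. The components of
this form in the frame $(T,Z,\bar Z)$ are $\eta$, $\theta$ and
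$\bar\theta+i\,db=i\varphi$.

It follows that $j(y,\cdot)$ is a holomorphic immersion. It is injective by
construction. The conormal bundle of $C_y$ is identified by $j^*$ with
$\langle\eta,\theta\rangle$. Differentiating the smooth family of
holomorphic curves $(C_y)$ in the real directions $T$ and $Z+\bar Z$ gives
two holomorphic sections of the normal bundle. On them $(\eta,\theta)$ takes
the values $(1,0)$ and $(0,1)$. So they form a frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
If $X$ is analytic at $p$, a positive filling exists by \cite{Biq07}. For
its regularity at the boundary in the sense used here, see
\cite[Theorem 1.4]{Mar19}.

Conversely, suppose that $X$ is embeddable at $p$ and has a positive
filling. Construct $\hat\cN$ as above. The normal bundle $N$ of $C_p$ is
trivial, so $H^1(C_p,N)=0$. By Kodaira's theorem \cite{Kod62}, $C_p$ moves
in a holomorphic family whose base has tangent space $H^0(C_p,N)=\C^2$.
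Evaluation $H^0(C_p,N)\to N_q$ is an isomorphism at every $q\in C_p$. So the
curves of the family fibre a neighbourhood of $C_p$, and we get a
holomorphic submersion $\pi$ from this neighbourhood to $\C^2$.

For $y$ near $p$, the map $\pi$ is constant on the compact curve $C_y$.
Hence $\pi\circ j(y,b)=\pi(y)$. By Lemma \ref{lem:normal}, the components of
$d(\pi\circ j)$ span a rank 2 subbundle of
$\langle\eta,\theta,\varphi\rangle$. This subbundle vanishes on the curves,
so it is $\langle\eta,\theta\rangle$. Thus $\pi|_X$ is a CR embedding near
$p$. It is also the restriction of a holomorphic map to a real analytic
submanifold. Its image is therefore a real analytic hypersurface of $\C^2$.
\end{proof}

\begin{rema}\label{rem:tube}
Let $X$ be the tube $\Im w=f(\Im z)$, with $f''>0$, and suppose that it is
analytic at $p$ for some analytic structure. Infinitesimal automorphisms of
an analytic Levi nondegenerate CR structure are analytic, because they solve
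an analytic system of finite type \cite{CM74}. In particular the fields
$\partial/\partial\Re z$ and $\partial/\partial\Re w$ are analytic. The
forms $dz$ and $dw$ are the unique forms dual to these fields which vanish
on $T^{0,1}$, so they are analytic too. Hence $(z,w)$ is an analytic
embedding, and $f$ is analytic at the corresponding point. By Theorems
\ref{th:1} and \ref{th:2}, every smooth tube has a neutral filling, and only
those with $f$ analytic have a positive one.
\end{rema}

\end{document}
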